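\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\lemn}{sl}

\title{The irrationality exponent of the lemniscate period\\[3pt]
\large An elementary proof by a zero estimate}
\author{Claude}
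\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be the lemniscate period $2\int_0^1(1-t^4)^{-1/2}\,dt$.
G.~V.~Chudnovsky recently showed that $|\Omega-p/q|>q^{-\nu}$ whenever
$\nu>2$ and $q$ is large in terms of $\nu$, so that $\Omega$ has
irrationality exponent two. We give a short proof of this theorem.
The known proofs rest on an interpolation theorem obtained from
intersection multiplicities, a blow-up, an ampleness criterion and
cohomological vanishing. We replace it by a zero estimate, proved in full
from Wronskians and the Nullstellensatz. The interpolation determinant is
replaced by one Taylor coefficient of one auxiliary function, constructed
by the box principle.
\end{abstract}

\tableofcontents

\section{The theorem and the plan of the proof}\label{sec:main}

We are concerned with rational approximations to the number
\[
 \Omega=2\int_0^1\frac{dt}{\sqrt{1-t^4}}.
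\]
Since the integrand is at least one, $\Omega\geq2$. Recall that the
irrationality exponent $\mu(\xi)$ of a real irrational $\xi$ is the supremum
of those $\nu$ for which $|\xi-p/q|<q^{-\nu}$ has infinitely many solutions
in reduced fractions. The following is the main theorem of \cite{Ch}.

\begin{theorem}\label{thm:main}
Let $\nu>2$ be real. Then, for some integer $Q\geq2$,
\begin{equation}\label{eq:main}
 \left|\Omega-\frac pq\right|>q^{-\nu}
 \qquad\text{for all integers $p$ and $q\geq Q$}.
\end{equation}
The number $\Omega$ is therefore irrational, with $\mu(\Omega)=2$.
\end{theorem}

\subsection{Why a zero estimate suffices}

Suppose that \eqref{eq:main} fails for arbitrarily large $q$. Take $m$
counterexamples $r_i=p_i/q_i$ whose weights $w_i=\log q_i$ increase rapidly,
and put $r=(r_1,\ldots,r_m)$. With $\varphi$ equal to half the lemniscatic
sine and $P$ a polynomial, consider
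\[
 F(z,u)=P\bigl(\varphi(z),u_1+z,\ldots,u_m+z\bigr).
\]
The box principle gives a nonzero $P$ for which $F$ is very small near many
points $(\lambda\Omega,0)$ with $\lambda\in2\Z[\ii]$. By periodicity $F$ is
then very small near the points $(0,\lambda r)$. There its leading Taylor
coefficients lie in $\mathbb Q(\ii)$ and have controlled denominators. So $F$
must vanish to high weighted order at all these points, and the zero
estimate forbids this.

The difficulty lies in the constant of the zero estimate. For $\nu$ near $2$,
the argument has only a factor $(1+\varepsilon)^m$ to spare, so a loss of
$m!$ or even $2^m$ would be fatal. We therefore proceed in two steps. A crude
Wronskian argument locates the common zeros of the derivatives of $F$ of
small weight. Its large losses affect only the required separation of the
$w_i$. This qualitative information then yields, by a short induction and a
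count of dimensions, an inequality whose constant is linear in $m$.

\subsection{Earlier work}

The method originates in OpenAI's proof that $\mu(\pi)=2$ \cite{OAI}. From
that work come the separated weights in this setting, the simplex of
monomials, the truncated logarithms, and the inequality $A^2<\theta$ of
Section~\ref{sec:parameters}. The elliptic version, with its Gaussian grid and
theta multiplier, is due to Chudnovsky \cite{Ch}. A second proof of
Theorem~\ref{thm:main}, which covers the real periods of all CM elliptic
curves over $\mathbb Q$, is in \cite{CC}. All three papers establish
surjectivity of an interpolation map by algebraic geometry and then estimate a
maximal minor. We use none of their results.

Our zero estimate is of the same type as Dyson's lemma in several variables,
proved by Esnault and Viehweg \cite{EV}. The plan of first confining the
common zeros of low derivatives to coordinate subvarieties follows Nakamaye
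\cite{Na}, who uses the product theorem and intersection theory. The Wronskian
induction in Lemma~\ref{lem:roth} is Roth's \cite{Ro}, with the heights
removed. Auxiliary functions that are small on a polydisc, with no prescribed
zeros, go back to Waldschmidt \cite{Wa}. Reading a leading coefficient in an
algebraic local parameter, so as to avoid factorials, is an older device of
Chudnovsky; see \cite{DH}. What appears to be new is the reduction of
Theorem~\ref{thm:main} to a zero estimate, the use of periods in
Proposition~\ref{prop:locus}, and the induction of
Section~\ref{sec:count}, which takes the place of intersection theory.

\subsection{Organization and classical inputs}

Section~\ref{sec:sine} introduces the elliptic function and
Section~\ref{sec:zero} proves the zero estimate.
Sections~\ref{sec:arith} and~\ref{sec:analytic} bound a leading coefficient
from below and from above, and Section~\ref{sec:parameters} compares the
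bounds. Beyond basic complex analysis and Dirichlet's approximation theorem,
we quote three classical facts.
\begin{enumerate}
\item The periods, poles and differential equation of the lemniscatic sine,
as stated in Section~\ref{sec:sine}.
\item R\"uckert's Nullstellensatz \cite[Chapter III, Section A]{GR}: if a
holomorphic germ at a point of $\C^d$ vanishes on the common zeros of
finitely many given germs, then some power of it lies in the ideal they
generate.
\item The bound $\lcm(1,\ldots,n)\leq3^n$ \cite{Ha}.
\end{enumerate}
As in \cite{Ch}, the threshold $Q$ is ineffective. Unlike the proof in
\cite{Ch}, this one has not been formalized.

We write $\N=\{0,1,2,\ldots\}$ and $\one=(1,\ldots,1)$. For fixed positive
reals $a_1,\ldots,a_d$, comparison with the volume of a simplex gives
\begin{equation}\label{eq:simplex}
 \#\{n\in\N^d:a_1n_1+\cdots+a_dn_d\leq x\}
 \sim\frac{x^d}{d!\,a_1\cdots a_d}\qquad(x\to\infty),
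\end{equation}
and the same holds with strict inequality.

\section{The lemniscatic sine and its theta multiplier}\label{sec:sine}

The lemniscatic sine $\lemn$ is defined near $0$ as the inverse of
$t\mapsto\int_0^t(1-s^4)^{-1/2}\,ds$. It extends to an elliptic function with
periods $(1\pm\ii)\Omega$ and satisfies $(\lemn')^2=1-\lemn^4$. Its poles are
simple and form the set $(1+\ii)\Omega/2+\Omega\Z[\ii]$. These facts go back
to Gauss and Abel; see \cite[Section 2]{CH}.

Let $U$ be the complement of the set of poles, and put
\[
 \varphi=\tfrac12\lemn,\qquad \Gamma=2\Omega\Z[\ii].
\]
Then $U$ is connected, $\Gamma\subset U$, every element of $\Gamma$ is a
period of $\varphi$, and
\begin{equation}\label{eq:ode}
 \varphi(0)=0,\qquad \varphi'(0)=\tfrac12,\qquad
 4(\varphi')^2=1-16\varphi^4,\qquad \varphi''=-8\varphi^3.
\end{equation}
The inverse of $\varphi$ near $0$ is
\begin{equation}\label{eq:ell}
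 \ell(t)=\int_0^{2t}\frac{ds}{\sqrt{1-s^4}}
 =\sum_{n\geq0}2^{2n+1}\binom{2n}{n}\frac{t^{4n+1}}{4n+1}.
\end{equation}
In particular, for $k\geq1$ the coefficient of $t^k$ in $\ell$ lies in
$k^{-1}\Z$.

\begin{lemma}[Clearing the poles]\label{lem:theta}
There are an entire function $\Theta$, real on the real axis, and constants
$C_0>0$ and $0<\rho<1/2$ with the following properties.
\begin{enumerate}
\item[(a)] The function $\Theta\varphi$ is entire. For $R\geq1$, both
$|\Theta|$ and $|\Theta\varphi|$ are at most $e^{C_0R^2}$ on $|z|\leq R$.
\item[(b)] If $|t|\leq\rho$, then $\ell(t)\in U$, $|\ell(t)|\leq1$, and
$|\Theta(\omega+\ell(t))|\geq1$ for every $\omega\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Theta(z)=\sum_{n\in\Z}\exp(-\pi n^2+2\pi\ii nz/\Omega)$. It is entire,
real on the real axis, and satisfies
\[
 \Theta(z+\Omega)=\Theta(z),\qquad
 \Theta(z+\ii\Omega)=e^{\pi-2\pi\ii z/\Omega}\,\Theta(z).
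\]
At $z=(1+\ii)\Omega/2$ the terms with indices $n$ and $-1-n$ cancel. Hence
$\Theta$ vanishes at every pole of $\varphi$, and $\Theta\varphi$ is entire.
The two functions
\[
 e^{-\pi(\operatorname{Im}z/\Omega)^2}|\Theta(z)|,\qquad
 e^{-\pi(\operatorname{Im}z/\Omega)^2}|(\Theta\varphi)(z)|
\]
are continuous and $\Gamma$-periodic, hence bounded. This gives (a). The
first of them equals $\sum_ne^{-\pi n^2}>1$ at $0$. It therefore exceeds $1$
on a disc about $0$ and on all the $\Gamma$-translates of that disc. This
gives (b) for small $\rho$.
\end{proof}

\section{An elliptic separated-weight zero estimate}\label{sec:zero}

\subsection{The weighted order and the exact statement}

Fix positive real weights $w_0,\ldots,w_m$, and put
$W(\beta)=\sum_{i=1}^mw_i\beta_i$ for $\beta\in\N^m$. We use coordinates
$(z,u)=(z,u_1,\ldots,u_m)$ on $U\times\C^m$. The \emph{weight} of the
derivative $\partial_z^k\partial_u^\beta$ is $w_0k+W(\beta)$. For a
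holomorphic germ $f$ at a point $\xi$, define
\[
 \ord_\xi f=\min\{w_0k+W(\beta):\partial_z^k\partial_u^\beta f(\xi)\neq0\},
 \qquad \ord_\xi0=\infty.
\]
The order of a product is the sum of the orders, and the order of a sum is at
least their minimum. A derivative lowers the order by at most its weight.

For real $D,H\geq0$, let $\cP(D,H)\subset\C[t,X_1,\ldots,X_m]$ be the span of
the monomials $t^hX^\alpha$ with $h\leq D$ and $W(\alpha)\leq H$. We regard
$X_i$ as the function $u_i+z$ on $U\times\C^m$, and we attach to a polynomial
$P$ the function
\[
 F_P(z,u)=P\bigl(\varphi(z),u_1+z,\ldots,u_m+z\bigr).
\]
If $P\neq0$, then $F_P$ is not identically zero, because $\varphi$ is not
constant. Its order is then finite at every point. The periodicity of
$\varphi$ gives
\begin{equation}\label{eq:period}
 F_P(z+\omega,u-\omega\one)=F_P(z,u)\qquad(\omega\in\Gamma).
\end{equation}

\begin{theorem}[Zero estimate]\label{thm:zero}
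For every integer $m\geq1$ and real $\delta>0$ there is $T=T(m,\delta)\geq1$
with the following property. Assume that
\begin{equation}\label{eq:separation}
 w_i\geq Tw_{i-1}\qquad(1\leq i\leq m).
\end{equation}
Let $H>0$ and $0<\theta\leq1$, and let $c_1,\ldots,c_K\in\C^m$ satisfy
$c_{ji}\neq c_{j'i}$ for all $i$ and all $j\neq j'$. If some nonzero
$P\in\cP(\delta H/w_0,H)$ has
\[
 \ord_{(0,c_j)}F_P\geq(\theta+2\delta)H\qquad(1\leq j\leq K),
\]
then
\begin{equation}\label{eq:volume}
 K\theta^{m+1}\leq6(m+1)\delta.
\end{equation}
\end{theorem}

It is essential that $T$ does not depend on the points $c_j$. In the
application the points and the weights are both built from the same rational
approximations.

\subsection{The Wronskian argument underlying the estimate}

We include the proof of the classical criterion on generalized Wronskians.

\begin{lemma}[Wronskian criterion]\label{lem:wronskian}
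Let $f_1,\ldots,f_n$ be holomorphic on a connected open subset of $\C^d$ and
linearly independent over $\C$. There are partial derivatives
$\Delta_0,\ldots,\Delta_{n-1}$, where $\Delta_a$ involves at most $a$
differentiations, such that $\det(\Delta_af_l)$ is not identically zero.
For $d=1$, the ordinary Wronskian is not identically zero.
\end{lemma}

\begin{proof}
Consider the vectors $(\Delta f_1,\ldots,\Delta f_n)$, where $\Delta$ runs
over all partial derivatives. Their values at any one point span $\C^n$, since
otherwise a nontrivial combination of the $f_l$ would have zero Taylor series.
So these vectors have rank $n$ over the field of meromorphic functions. Let
$V_a$ be the span, over that field, of those involving at most $a$
differentiations. If $V_a=V_{a+1}$, then $V_a$ is stable under
differentiation, so it contains all the vectors and has dimension $n$. Hence
$\dim V_a\geq a+1$ for $a<n$, and the $\Delta_a$ can be chosen in turn. They
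are distinct, so for $d=1$ they are the derivatives of orders $0,\ldots,n-1$.
\end{proof}

\begin{lemma}[Roth's lemma without heights]\label{lem:roth}
For every $m\geq0$ and $\delta>0$ there is $T=T(m,\delta)\geq1$ with the
following property. Assume \eqref{eq:separation} and let $H>0$. Let $F\neq0$
be a polynomial in $u_1,\ldots,u_m$ whose coefficients are holomorphic
functions of $z\in U$, with $w_i\deg_{u_i}F\leq H$ for $1\leq i\leq m$. Then
there are a set $S_0\subset U$ with no accumulation point in $U$ and finite
sets $S_1,\ldots,S_m\subset\C$ such that
\[
 \ord_{(z,u)}F>\delta H\quad\Longrightarrow\quad
 z\in S_0\ \text{ or }\ u_i\in S_i\text{ for some }i\geq1.
\]
\end{lemma}

\begin{proof}
For $m=0$, take $T=1$ and let $S_0$ be the zero set of $F$. Let $m\geq1$ and
argue by induction. Decreasing $\delta$ strengthens the assertion, so we may
assume that $1/\delta$ is an integer. Put
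\[
 T(m,\delta)=\max\{3/\delta,\ T(m-1,\delta^2/9)\}.
\]

View $F$ as a polynomial in $u_m$, and choose among its coefficients a basis
$f_1,\ldots,f_n$ of their span over $\C$. Then $(n-1)w_m\leq H$ and
\[
 F=\sum_{l=1}^nf_l(z,u_1,\ldots,u_{m-1})\,g_l(u_m)
\]
with $g_l\in\C[u_m]$. The $g_l$ are linearly independent, because their
coefficient matrix contains an identity matrix of size $n$. By
Lemma~\ref{lem:wronskian} there are nonzero determinants
$f=\det(\Delta_af_l)$ and $g=\det(g_l^{(b)})$. Their product is
\begin{equation}\label{eq:product}
 fg=\det\bigl(\Delta_a\partial_{u_m}^bF\bigr)_{0\leq a,b<n}.
\end{equation}
Let $S_m$ be the set of roots of $g$.

Suppose that $\ord_\xi F>\delta H$ at a point $\xi=(z,u)$ with
$u_m\notin S_m$. Each $\Delta_a$ has weight at most
$(n-1)w_{m-1}\leq H/T\leq\delta H/3$. If $b\leq\delta(n-1)/3$, then
$\partial_{u_m}^b$ also has weight at most $\delta H/3$, so all entries in
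column $b$ of \eqref{eq:product} have order greater than $\delta H/3$. As
$3/\delta$ is an integer, the number of these columns is
$\lfloor\delta(n-1)/3\rfloor+1\geq\delta n/3$. Since $g(u_m)\neq0$, we obtain
\[
 \ord_\xi f=\ord_\xi(fg)>\frac{\delta^2}{9}\,nH.
\]
Now $f$ does not involve $u_m$, and $w_i\deg_{u_i}f\leq nH$ for
$1\leq i<m$. The induction hypothesis for $f$, with $\delta^2/9$ and $nH$ in
place of $\delta$ and $H$, provides $S_0,\ldots,S_{m-1}$.
\end{proof}

This constant $T(m,\delta)$ will serve in Theorem~\ref{thm:zero}.

\begin{proposition}[The common zeros of the low derivatives]\label{prop:locus}
Assume \eqref{eq:separation}, let $P\in\cP(\delta H/w_0,H)$ be nonzero, and
put
\[
 Z=\{\xi\in U\times\C^m:\ord_\xi F_P>2\delta H\}.
\]
Let $c\in\C^m$. Every point $(z,u)\in Z$ sufficiently close to $(0,c)$ has
$z=0$, and $u$ agrees with $c$ in at least one coordinate.
\end{proposition}

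\begin{proof}
Apply Lemma~\ref{lem:roth} to $F_P$, and fix a finite set
$\Gamma_0\subset\Gamma$ with more than $|S_1|+\cdots+|S_m|$ elements. Let
$(z,u)\in Z$. Some $\omega\in\Gamma_0$ has $u_i-\omega\notin S_i$ for all
$i\geq1$. By \eqref{eq:period} the point $(z+\omega,u-\omega\one)$ also lies
in $Z$, and so $z+\omega\in S_0$. No point of the finite set
$\Gamma_0\subset U$ is an accumulation point of $S_0$. Hence $z=0$ if $|z|$
is small enough.

Next write $P=t^aP_0(X)+(\text{terms divisible by }t^{a+1})$ with
$P_0\neq0$. Then $w_0a\leq\delta H$, and by \eqref{eq:ode}
\[
 \partial_z^aF_P(0,u)=a!\,2^{-a}P_0(u).
\]
If $(0,u)\in Z$, it follows that $\partial_u^\beta P_0(u)=0$ whenever
$W(\beta)\leq\delta H$. Apply Lemma~\ref{lem:roth} to $P_0(u)$, regarded as a
function independent of $z$, and call the resulting sets $S_i'$. This function
has order greater than $\delta H$ at $(z,u)$ for every $z\in U$. Taking
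$z\notin S_0'$, we find that $u_i\in S_i'$ for some $i\geq1$. These sets are
finite. So if $u$ is close enough to $c$, then $u_i$ is the $i$th coordinate
of $c$.
\end{proof}

\subsection{From the common zeros to the volume inequality}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
We shall show that a space of global functions maps onto a space of jets at
the $K$ points, and then compare dimensions.

\smallskip
\emph{Step 1: two filtrations.}
For real $d\geq0$, let $\cA_d$ be the span of the functions $\varphi^h$ with
$h\leq d$ and $\varphi^h\varphi'$ with $h+2\leq d$. Then
$\dim\cA_d\leq2d+1$. By \eqref{eq:ode}, we have
$\cA_d\cA_{d'}\subset\cA_{d+d'}$, and differentiation maps $\cA_d$ into
$\cA_{d+1}$. For $n\in\N$ put
\[
 \cL_n=\operatorname{span}_\C
 \{f(z)X^\alpha:f\in\cA_{3n\delta H/w_0},\ W(\alpha)\leq nH\}.
\]
Let $\cO_j$ be the ring of holomorphic germs at $\xi_j=(0,c_j)$. Put
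\[
 \cO=\prod_{j=1}^K\cO_j,\qquad
 \fa_n=\{(f_j)\in\cO:\ord_{\xi_j}f_j\geq n\theta H\text{ for all }j\}.
\]
Taking germs embeds $\cL_n$ in $\cO$. We have
$\cL_n\cL_{n'}\subset\cL_{n+n'}$ and $\fa_n\fa_{n'}\subset\fa_{n+n'}$.

Let $\cD$ be the finite set of derivatives of $F_P$ of weight at most
$2\delta H$. Each involves at most $2\delta H/w_0$ differentiations in $z$,
and differentiating $X^\alpha$ only lowers exponents. Each has order at least
$\theta H$ at every $\xi_j$. Therefore
\begin{equation}\label{eq:D}
 \cD\subset\cL_1\cap\fa_1.
\end{equation}
Let $J=\prod_jJ_j$ be the ideal of $\cO$ generated by $\cD$.

\smallskip
\emph{Step 2: interpolation modulo $J$.}
We claim that there is $n_0\in\N$ such that
\begin{equation}\label{eq:modJ}
 \cO=\cL_{n+n_0}+\fa_n+J\qquad\text{for all }n\in\N.
\end{equation}
The common zero set of $\cD$ is the set $Z$ of
Proposition~\ref{prop:locus}. By that proposition, both $\varphi(z)$ and
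$\Pi_j=\prod_{i=1}^m(X_i-c_{ji})$ vanish on $Z$ near $\xi_j$. The
Nullstellensatz gives an integer $\kappa\geq1$ with
$\varphi^\kappa\in J_j$ and $\Pi_j^\kappa\in J_j$ for all $j$. Put
\[
 E_j=\prod_{j'\neq j}\Pi_{j'}^\kappa.
\]
Then $E_j\in J_{j'}$ for $j'\neq j$. On the other hand $E_j$ is a unit of
$\cO_j$, because $c_{ji}\neq c_{j'i}$. Choose $n_0$ so that $\cL_{n_0}$
contains the finitely many functions $\varphi^hE_j$ with $h<\kappa$.

Let $f=(f_j)\in\cO$ and $n\in\N$. Expand $f_j/E_j$ in the monomials
$(u-c_j)^\beta$, with germs in $z$ as coefficients. The terms with
$W(\beta)>nH$ add up to a germ of order at least $nH\geq n\theta H$. In the
remaining finite sum substitute $u_i=X_i-z$. It takes the form
$\sum_{W(\alpha)\leq nH}b_\alpha(z)X^\alpha$. Since $\varphi$ is a local
coordinate at $z=0$, each $b_\alpha$ is congruent modulo $\varphi^\kappa$ to a
polynomial in $\varphi$ of degree less than $\kappa$. We thus obtain a linear
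combination $g_j$ of the functions $\varphi^hX^\alpha$, with $h<\kappa$ and
$W(\alpha)\leq nH$, such that $f_j-E_jg_j$ is the sum of an element of $J_j$
and a germ of order at least $n\theta H$. Then
\[
 \sum_jE_jg_j\in\cL_{n+n_0},\qquad f-\sum_jE_jg_j\in\fa_n+J,
\]
which proves \eqref{eq:modJ}.

\smallskip
\emph{Step 3: removing $J$.}
We show by induction that
\begin{equation}\label{eq:onto}
 \cO=\cL_{n+n_0}+\fa_n\qquad\text{for all }n\in\N.
\end{equation}
This holds for $n=0$, because $\fa_0=\cO$. If it holds for $n-1$, then
\eqref{eq:D} gives
\[
 J=\sum_{\Psi\in\cD}\Psi\,\cO
  =\sum_{\Psi\in\cD}\Psi\,(\cL_{n-1+n_0}+\fa_{n-1})
  \subset\cL_{n+n_0}+\fa_n.
\]
Together with \eqref{eq:modJ}, this proves \eqref{eq:onto} for $n$.

\smallskip
\emph{Step 4: counting.}
By \eqref{eq:onto}, $\dim\cO/\fa_n\leq\dim\cL_{n+n_0}$. Let $n\to\infty$ with
everything else fixed. By \eqref{eq:simplex},
\[
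 \dim\cO/\fa_n\sim\frac{K\theta^{m+1}(nH)^{m+1}}{(m+1)!\,w_0\cdots w_m},
 \qquad
 \dim\cL_{n+n_0}\leq(1+o(1))\frac{6\delta\,(nH)^{m+1}}{m!\,w_0\cdots w_m}.
\]
Inequality \eqref{eq:volume} follows.
\end{proof}

\section{The leading coefficient and its lower bound}\label{sec:arith}

Let $p_i\in\Z$ and $q_i\geq2$ be integers, for $1\leq i\leq m$. From now on
\[
 r_i=p_i/q_i,\qquad r=(r_1,\ldots,r_m),\qquad
 w_i=\log q_i\quad(1\leq i\leq m),
\]
so that $\prod_iq_i^{\beta_i}=e^{W(\beta)}$. The weight $w_0>0$ is still
arbitrary. Call a polynomial $P$ \emph{admissible} if it is nonzero and
\begin{equation}\label{eq:admissible}
 P=\sum_{h,\alpha}a_{h,\alpha}\,t^h\prod_{i=1}^m(q_iX_i)^{\alpha_i}
 \qquad\text{with }a_{h,\alpha}\in\Z.
\end{equation}
For $\lambda\in\Z[\ii]$, expand $F_P$ at $(0,\lambda r)$ in the local
parameters $t=\varphi(z)$ and $v=u-\lambda r$:
\begin{equation}\label{eq:G}
 G_\lambda(t,v)=F_P(\ell(t),\lambda r+v)
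 =P\bigl(t,(\lambda r_i+v_i+\ell(t))_i\bigr)
 =\sum_{k,\beta}g_{\lambda,k,\beta}\,t^kv^\beta.
\end{equation}
A \emph{leading coefficient} of $G_\lambda$ is a nonzero
$g_{\lambda,k,\beta}$ for which the weight $w_0k+W(\beta)$ is least. This least
weight equals $\ord_{(0,\lambda r)}F_P$, since neither of the mutually inverse
substitutions $z=\ell(t)$ and $t=\varphi(z)$ lowers orders.

\begin{proposition}[Arithmetic lower bound]\label{prop:lower}
Let $P\in\cP(D,H)$ be admissible and let $\lambda\in\Z[\ii]$. Every leading
coefficient of $G_\lambda$ satisfies
\[
 |g_{\lambda,k,\beta}|\geq e^{W(\beta)}\,3^{-mH/w_0}.
\]
\end{proposition}

\begin{proof}
Put $n_i=\lfloor w_i/w_0\rfloor$, and let $\ell_i$ be the sum of the terms of
$\ell$ of degree at most $n_i$. Every term of $\ell-\ell_i$ has weight at
least $(n_i+1)w_0>w_i$. Hence the substitution
$v_i\mapsto v_i+\ell_i(t)-\ell(t)$ changes each monomial $t^kv^\beta$ only by
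terms of strictly greater weight, and it leaves the leading coefficients
unchanged. So $g_{\lambda,k,\beta}$ is also the coefficient of $t^kv^\beta$ in
\[
 \sum_{h,\alpha}a_{h,\alpha}\,t^h
 \prod_{i=1}^m\bigl(\lambda p_i+q_iv_i+q_i\ell_i(t)\bigr)^{\alpha_i}.
\]
Let $L_i=\lcm(1,\ldots,n_i)$, with $L_i=1$ if $n_i=0$. By \eqref{eq:ell},
$L_i\ell_i\in\Z[t]$. Also $\alpha_i\leq\lfloor H/w_i\rfloor$, and $v_i$ occurs
only in the combination $q_iv_i$. Consequently
\[
 g_{\lambda,k,\beta}\prod_iq_i^{-\beta_i}\prod_iL_i^{\lfloor H/w_i\rfloor}
\]
is a nonzero Gaussian integer, and has modulus at least one. Finally
$L_i^{\lfloor H/w_i\rfloor}\leq3^{n_iH/w_i}\leq3^{H/w_0}$.
\end{proof}

\section{An analytic bound for the same coefficient}\label{sec:analytic}

Fix $\nu>2$ and $0<A<1$. For $m$ so large that $mA^m\leq1$, put
\begin{equation}\label{eq:grid}
 N=\lfloor(mA^m)^{-1/2}\rfloor,\qquad R=9\Omega N,\qquad
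 \cG=\{2a+2b\ii:a,b\in\N,\ a,b<N\}.
\end{equation}
The grid $\cG$ has $N^2$ points, all of modulus at most $3(N-1)$.

\begin{proposition}[The auxiliary polynomial]\label{prop:upper}
There are constants $C_1$ and $m_0$, depending only on $\nu$ and $A$, with the
following property. Let $m\geq m_0$ and suppose that
\begin{equation}\label{eq:approx}
 |\Omega-p_i/q_i|\leq q_i^{-\nu},\qquad q_i\geq(2R)^m
 \qquad(1\leq i\leq m).
\end{equation}
Then for every sufficiently large $H$ there is an admissible
$P\in\cP(A^mH,H)$ such that
\begin{equation}\label{eq:upper}
 |g_{\lambda,k,\beta}|\leq
 \rho^{-k}\exp\bigl(\nu W(\beta)+(1-\nu A+C_1/m)H\bigr)
\end{equation}
for all $\lambda\in\cG$ and all $(k,\beta)$.
\end{proposition}

\begin{proof}
Put $C_2=81\Omega^2C_0+1$, $C_3=\nu(\nu+4)$ and $C_1=C_2+C_3+1$. Take
$m_0\geq C_1$ such that $mA^m\leq1$ for all $m\geq m_0$.

\smallskip
\emph{Step 1: growth.}
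Let $D=\lfloor A^mH\rfloor$, so that $DN^2\leq H/m$. For $P\in\cP(D,H)$ the
function $\Phi_P=\Theta(z)^DF_P$ is entire. Write
\begin{equation}\label{eq:Phi}
 \Phi_P(z,u)=\sum_{W(\tau)\leq H}\ \sum_{k\geq0}
 b_{k,\tau}\,(z/R)^k(u/R)^\tau.
\end{equation}
If $P$ is a single monomial $t^h\prod_i(q_iX_i)^{\alpha_i}$, then
\[
 \Phi_P=\Theta^{D-h}(\Theta\varphi)^h\,e^{W(\alpha)}
        \prod_i(u_i+z)^{\alpha_i}.
\]
On the polydisc $|z|,|u_i|\leq R$ the last product has modulus at most
$\prod_iq_i^{\alpha_i/m}\leq e^{H/m}$, by \eqref{eq:approx}. By
Lemma~\ref{lem:theta}(a), on this polydisc
\[
 |\Phi_P|\leq e^{C_0R^2D+H+H/m}\leq M,
 \qquad\text{where }M=e^{(1+C_2/m)H}.
\]
For general $P$, the $b_{k,\tau}$ are linear forms in the coefficients
$a_{h,\alpha}$ of \eqref{eq:admissible}. The coefficients of these forms are
real, since $\Theta$ and $\varphi$ are real on the real axis. By Cauchy's
inequality they have modulus at most $M$.

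\smallskip
\emph{Step 2: the box principle.}
Let $n$ be the number of unknowns $a_{h,\alpha}$. Call a pair $(k,\tau)$
\emph{low} if $k+\nu W(\tau)<\nu AH$, and let $s$ be the number of low pairs.
By \eqref{eq:simplex}, as $H\to\infty$,
\[
 n\sim\frac{A^mH^{m+1}}{m!\,w_1\cdots w_m},\qquad
 s\sim\frac{\nu A^{m+1}H^{m+1}}{(m+1)!\,w_1\cdots w_m}.
\]
Thus $n$ and $s$ grow polynomially in $H$, and $s\leq\nu n/m$ for large $H$.

Put $B=e^{C_3H/m}$, and note that $BM\leq e^{2H}$. There are more than $B^n$
integer vectors $(a_{h,\alpha})$ with entries in $[0,B]$. The $s$ low forms
map them into $[-nBM,nBM]^s$. For large $H$ this cube is covered by at most
\[
 (2nBMe^{\nu H}+1)^s\leq e^{(\nu+4)Hs}\leq B^n
\]
cubes of side $e^{-\nu H}$. Two of the vectors therefore land in the same
small cube. Their difference defines an admissible $P$ with
\[
 |b_{k,\tau}|\leq e^{-\nu H}\ \text{ for low pairs},\qquad
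 |b_{k,\tau}|\leq nBM\ \text{ for all pairs}.
\]

\smallskip
\emph{Step 3: smallness on a thin polydisc.}
Suppose that
\begin{equation}\label{eq:thin}
 |z|\leq R/e,\qquad |u_i|\leq Rq_i^{-\nu}\quad(1\leq i\leq m).
\end{equation}
Then $|(z/R)^k(u/R)^\tau|\leq e^{-k-\nu W(\tau)}$. At most $n$ values of
$\tau$ occur in \eqref{eq:Phi}. For each of them, the sum of
$e^{-k-\nu W(\tau)}$ over the $k$ for which $(k,\tau)$ is not low is a
geometric series, and is at most $2e^{-\nu AH}$. Hence, for large $H$,
\begin{equation}\label{eq:small}
 |\Phi_P(z,u)|\leq se^{-\nu H}+2n^2BMe^{-\nu AH}
 \leq e^{(1-\nu A+C_1/m)H}.
\end{equation}

\smallskip
\emph{Step 4: translation by a period.}
Let $\lambda\in\cG$. Then $\lambda\Omega\in\Gamma$, so \eqref{eq:period} and
\eqref{eq:G} give
\[
 G_\lambda(t,v)=F_P\bigl(\lambda\Omega+\ell(t),\ \lambda(r-\Omega\one)+v\bigr).
\]
Let $|t|\leq\rho$ and $|v_i|\leq q_i^{-\nu}$. The point on the right satisfies
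\eqref{eq:thin}, because
\[
 |\lambda\Omega+\ell(t)|\leq3\Omega N\leq R/e,\qquad
 |\lambda(r_i-\Omega)+v_i|\leq(|\lambda|+1)q_i^{-\nu}\leq Rq_i^{-\nu}.
\]
By Lemma~\ref{lem:theta}(b), $|F_P|\leq|\Phi_P|$ at that point. So the bound
\eqref{eq:small} holds for $|G_\lambda(t,v)|$ throughout the polydisc
$|t|\leq\rho$, $|v_i|\leq q_i^{-\nu}$. Cauchy's inequality now gives
\eqref{eq:upper}.
\end{proof}

\section{The choice of parameters and the irrationality exponent}
\label{sec:parameters}

\subsection{Fixing the dimension first}

Let $\nu>2$. Then we can choose $A$ with $1/(\nu-1)<A<1$, and for such $A$
\[
 \nu A-1-(\nu-1)A^2=(1-A)\bigl((\nu-1)A-1\bigr)>0.
\]
Hence there is $\theta$ with
\begin{equation}\label{eq:gap}
 A^2<\theta<1,\qquad (\nu-1)\theta<\nu A-1.
\end{equation}
For an integer $m\geq m_0$, define $N$, $R$ and $\cG$ by \eqref{eq:grid}, and
put
\[
 w_0=m^2,\qquad\delta=m^2A^m.
\]
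Fix $m$ so large that $\theta+2\delta\leq1$ and
\begin{gather}
 (\nu-1)(\theta+2\delta)+\frac{C_1+\log(3/\rho)}{m}<\nu A-1,
 \label{eq:margin1}\\
 N^2\theta^{m+1}>6(m+1)\delta.
 \label{eq:margin2}
\end{gather}
The first two conditions hold for large $m$ by \eqref{eq:gap}, since
$\delta\to0$. For the third, $N^2\geq1/(4mA^m)$ gives
\[
 \frac{N^2\theta^{m+1}}{6(m+1)\delta}
 \geq\frac{\theta}{24m^3(m+1)}\left(\frac{\theta}{A^2}\right)^m,
\]
which tends to infinity with $m$. This fixes the constant $T=T(m,\delta)$ of
Theorem~\ref{thm:zero} before any rational approximation has been chosen.

\subsection{Comparison of the two bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $|\Omega-p/q|\leq q^{-\nu}$ has integer solutions with
arbitrarily large $q$; the fractions need not be reduced. Choose $m$ solutions
$(p_i,q_i)$ one after another, so that $q_1\geq(2R)^m$ and the weights
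$w_i=\log q_i$ satisfy $w_i\geq Tw_{i-1}$ for $1\leq i\leq m$. Then
\eqref{eq:separation} and \eqref{eq:approx} hold. Since $\Omega\geq2$, no
$p_i$ is zero. So any two of the $N^2$ points $\lambda r$, $\lambda\in\cG$,
differ in every coordinate.

Take $H$ large, and let $P$ be given by Proposition~\ref{prop:upper}. It is a
nonzero element of $\cP(A^mH,H)=\cP(\delta H/w_0,H)$. By \eqref{eq:margin2}
and Theorem~\ref{thm:zero}, some $\lambda\in\cG$ has
$\ord_{(0,\lambda r)}F_P<(\theta+2\delta)H$. Let $g_{\lambda,k,\beta}$ be a
leading coefficient of $G_\lambda$. Its weight $m^2k+W(\beta)$ is less than
$(\theta+2\delta)H\leq H$, so
\[
 W(\beta)<(\theta+2\delta)H,\qquad k\leq H/m.
\]
Propositions~\ref{prop:lower} and~\ref{prop:upper} give
\[
 W(\beta)-\frac{H\log3}{m}\leq\log|g_{\lambda,k,\beta}|
 \leq\nu W(\beta)+\left(1-\nu A+\frac{C_1+\log(1/\rho)}{m}\right)H.
\]
Dividing by $H$ and rearranging, we obtain
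\[
 \nu A-1\leq(\nu-1)(\theta+2\delta)+\frac{C_1+\log(3/\rho)}{m},
\]
which contradicts \eqref{eq:margin1}. This proves \eqref{eq:main}.

If $\Omega$ were a fraction $a/b$ with $b>0$, the pairs $(p,q)=(an,bn)$ would
violate \eqref{eq:main} for large $n$. So $\Omega$ is irrational, and
Dirichlet's theorem gives $\mu(\Omega)\geq2$. For $\nu>2$, a fraction with
$|\Omega-p/q|<q^{-\nu}$ has $q<Q$ and lies within distance one of $\Omega$.
Only finitely many fractions do so, and therefore $\mu(\Omega)=2$.
\end{proof}

\end{document}
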